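\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.775]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Screw dislocations beyond collisions]{Dynamics of screw dislocations beyond collisions: a minimising-movements scheme with annihilation}
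\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The glide-constrained dynamics of screw dislocations is obtained for all times as a limit of minimising movements for the singular energy. In a time step $\tau$ each dislocation moves by at most $\eps$ along one glide direction, and it is removed when it comes close to the boundary or to a dislocation of opposite sign. For any number of dislocations, any bounded Lipschitz domain and any $\tau\ll\eps\ll1$, the discrete solutions converge along subsequences to $\frac12$-H\"older trajectories which solve the Cermelli--Gurtin model with annihilation and absorption. This answers a question of Bonaschi, van Meurs and Morandotti. The limit may contain composite dislocations, made of $Q^2$ dislocations with net Burgers modulus $Q$. We derive their law of motion, and we show by an example that they cannot be excluded.
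\end{abstract}

\maketitle

\section{Introduction}

This paper concerns collisions in the model of Cermelli and Gurtin \cite{CG99} for finitely many screw dislocations with prescribed glide directions. Bonaschi, van Meurs and Morandotti \cite{BvMM} obtained this model as the limit of a minimising-movement scheme (MMS) in which every step of every dislocation follows a single glide direction. Their main result, \cite[Theorem~3.1]{BvMM}, requires the energy and its gradient to be bounded and uniformly continuous. The dislocation energy must therefore be regularised, and the dynamics is described only until two dislocations meet or one reaches the boundary.

In \cite[Section~4.2]{BvMM} they ask whether this restriction can be removed. They suggest minimising over neighbourhoods that shrink more slowly than the time step, and restarting the scheme after each annihilation. Our question is thus:
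\begin{quote}
\centering
\emph{Does such a scheme converge for all times, through annihilation and absorption, and what is its limit?}
\end{quote}
We prove convergence without any assumption on the collisions, and we identify the limit. It is the expected one until a collision with net Burgers modulus $|Q|\ge2$ occurs. After that, several dislocations may travel together.

Sections~\ref{ss:energy}--\ref{ss:scheme} introduce the energy, the model and the scheme. Section~\ref{ss:example} illustrates how dislocations can stay together, and Section~\ref{ss:result} describes the results.

\subsection{Screw dislocations}\label{ss:energy}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, the cross-section of a cylinder in antiplane shear. The dislocations have positions $Z=(z_1,\dots,z_n)$ and Burgers moduli (or charges) $b_i\in\{-1,1\}$. Write the Dirichlet Green function of $\Omega$ as $G(x,y)=-\log|x-y|+H(x,y)$. The energy of the dislocations with labels in $A\subset\{1,\dots,n\}$ is
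\begin{equation}\label{energy}
\cE_A(Z):=-\sum_{i\ne j\in A}b_ib_j\log|z_i-z_j|+\sum_{i,j\in A}b_ib_jH(z_i,z_j)+V_A(Z),
\end{equation}
where the sums run over ordered pairs. The functions $V_A\in C^1((\R^2)^A)$ are arbitrary and may describe an applied load. For $V_A=0$, \eqref{energy} is $4\pi$ times the renormalised energy in \cite{HM17}.

The glide directions form a closed set $\cG\subset\mathbb S^1$ with $\cG=-\cG$ and $\operatorname{span}\cG=\R^2$. Finite sets describe crystals, and $\cG=\mathbb S^1$ gives isotropic mobility.

\subsection{The model in \cite{CG99}}

As formulated in \cite{BFLM15}, the equation of motion is
\begin{equation}\label{CG}
\dot z_i\in\co P_\cG\bigl(-\nabla_{z_i}\cE_A(Z)\bigr),\qquad
P_\cG f:=\Bigl\{(g\cdot f)g \Bigm| g\in\argmax_{\tilde g\in\cG}\tilde g\cdot f\Bigr\}.
\end{equation}
The existence and convergence results for \eqref{CG} in \cite{BFLM15,BvMM,ADGP17} stop at the first collision. For linear mobility, \cite{HM17} estimates the collision time of an isolated dipole, and of an isolated dislocation near a $C^2$ boundary.

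The results beyond collisions that we know of concern linear mobility. On the line, the dynamics with annihilation is well posed \cite{vMPP22}. In the plane, van Meurs and Tardy \cite{vMT26} prove well-posedness in the presence of noise. They also reprove that the noiseless trajectories have limits at the first collision, and they announce examples of collisions with $|Q|\ge2$. For the Ginzburg--Landau heat flow, Serfaty \cite{Ser07} continues the vortex dynamics past collisions. Bethuel, Orlandi and Smets \cite{SBO07,BOS07} describe it for all times in the whole plane. Their work is the closest to ours in its conclusions. In particular, the balance condition $\sum b_i^2=(\sum b_i)^2$ for clusters, the mobility $Q^{-2}$ of a vortex of degree $Q$, and the use of energy quantisation all come from there.

In these works, clusters of point particles are controlled through identities for their centre of mass and second moment. Such identities are not available for the nonlinear law \eqref{CG}.

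\subsection{Evolution constrained along $\cG$, with annihilation}\label{ss:scheme}

As in \cite{BvMM}, let $D(X,Y):=|X-Y|$ if $x_i-y_i\in\R\cG$ for every $i$, and $D(X,Y):=\infty$ otherwise. Put $d_\Omega:=\dist(\cdot,\partial\Omega)$. Fix $\tau,\eps\in(0,1]$ and $Z^0_\tau\in\Omega^n$, and set $A^{-1}:=\{1,\dots,n\}$. Step $k\ge0$ of the scheme has two parts.
\begin{itemize}
\item[(R)] Delete from $A^{k-1}$, one at a time and in any order, labels $i$ with $d_\Omega(z_i^k)\le3\eps$ and pairs $i,j$ with $b_i=-b_j$ and $|z_i^k-z_j^k|\le3\eps$, until there are no more. The remaining labels form the \emph{active set} $A^k$.
\item[(M)] Let $Z^{k+1}_\tau$ be any minimiser of
\[
\Phi_k(Y):=\frac{D^2(Z_\tau^k,Y)}{2\tau}+\cE_{A^k}(Y)
\]
subject to $|y_i-z_i^k|\le\eps$ for $i\in A^k$ and $y_i=z_i^k$ for $i\notin A^k$.
\end{itemize}
By (R), $\Phi_k$ is lower semicontinuous and bounded from below on this compact set. It is not identically $+\infty$, since coincident dislocations can be moved apart. So the scheme is defined for all $k$. We set
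\[
\overline Z_\tau(t):=Z_\tau^{\lfloor t/\tau\rfloor},\qquad T_i^\tau:=\inf\{k\tau\mid i\notin A^k\}\in[0,\infty].
\]

\subsection{Illustration of a composite dislocation}\label{ss:example}

\begin{example}\label{ex}
Let $\Omega$ be the unit disc, $V_A=0$, and $\cG$ the set of sixth roots of unity. Place a negative dislocation at $0$ and positive ones at the three cube roots of $r^3$. The logarithmic terms in \eqref{energy} add up to a constant, which reflects a well-known equilibrium in the plane (see e.g.\ \cite{vMT26}). Only the boundary drives the motion, and \eqref{CG} becomes
\begin{equation}\label{slow}
\dot r=\frac{6r^5}{1-r^6}.
\end{equation}
If $\eps\ll r\ll1$, rule (R) does not act, and the four dislocations look like one stationary defect of charge $2$.
\end{example}

\subsection{Result and comments}\label{ss:result}

Our main result is Theorem~\ref{main}. If $\tau\ll\eps\ll1$, for instance if $\eps=\sqrt\tau$, then the discrete solutions converge along subsequences, locally uniformly on $[0,\infty)$, to trajectories with the following properties.
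\begin{itemize}
\item They are $\frac12$-H\"older continuous, uniformly in the initial datum. The exponent is optimal, as a single dislocation on a glide line through the centre of the unit disc solves $\dot r=2r/(1-r^2)$.
\item A dislocation which touches $\partial\Omega$ is absorbed. An interior collision with net charge $Q$ involves at least $Q^2$ dislocations, and at most $Q^2$ survive.
\item Except at finitely many times, every occupied point carries exactly $Q^2$ dislocations, where $Q$ is its charge. It moves according to \eqref{CG}, with the force divided by $Q^2$. For $|Q|=1$ this is \eqref{CG} itself.
\end{itemize}
The range of $\eps$ is optimal. If $\eps/\tau\to\beta\in(0,\infty)$, the theorem gives the same dynamics with speeds truncated at $\beta$. If $\eps/\tau\to0$, nothing moves in the limit.

One would like to exclude points with $|Q|\ge2$, which we call \emph{composite dislocations}. Solutions without them exist for all times and all data (Corollary~\ref{classical}). However, Theorem~\ref{counter} shows that the scheme can produce a composite from a fixed initial datum with distinct points. It also shows that no consistent scheme avoids composites if the initial data are allowed to vary with $\tau$.

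Three limitations should be noted. Convergence holds along subsequences, as in \cite{BvMM}, and solutions are not unique in general. We do not prove that composites form and split only finitely often. Finally, the example with fixed datum uses $\eps/\tau\to\infty$ slowly, and we do not know whether one exists for $\eps=\sqrt\tau$.

The moment identities are replaced by a scale-invariant inequality between the energy and its slope (Lemmas~\ref{scale} and~\ref{descent}). We turn it into a length bound by the method of \L ojasiewicz and Kurdyka \cite{Kur98}, which was applied to implicit schemes in \cite{AB09}. Related lower bounds on the slope, in smooth domains and under conditions on the charges, appear in \cite{Kuhl}.

Section~\ref{s:prelim} defines solutions and proves the a priori estimates. Section~\ref{s:main} contains Theorem~\ref{main} and its proof, and Section~\ref{s:sharp} its consequences and the counterexample.

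\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Unless stated otherwise, the constants $c,C>0$ depend only on $n$, $\Omega$, $\cG$ and the functions $V_A$. For a set of labels $I$ we write $Z_I:=(z_i)_{i\in I}$ and
\[
Q_I:=\sum_{i\in I}b_i,\qquad
\kappa_I:=\sum_{i\ne j\in I}b_ib_j=Q_I^2-|I|,\qquad
\cL_I(Z):=-\sum_{i\ne j\in I}b_ib_j\log|z_i-z_j|.
\]
The configuration $Z+\one_Iv$ arises from $Z$ by translating $Z_I$ by $v\in\R^2$.

We call $I$ \emph{balanced} if $\kappa_I=0$. Singletons are balanced, and a nonempty balanced set has $Q_I\neq0$. With $K:=2n^2$, we call $I\subset A$ \emph{isolated} if $\dist(Z_I,Z_{A\setminus I})\ge K\diam Z_I$; this includes $I=A$. For $Z\in\Omega^A$ with distinct points, put
\[
\rho(Z):=\min\Bigl(\{d_\Omega(z_i)\mid i\in A\}\cup\{\diam Z_I\mid I\subset A\text{ isolated and not balanced}\}\Bigr).
\]
By Example~\ref{ex}, small distances alone do not create large forces. The length $\rho$ is the substitute for the smallest distance.

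\subsection{Glide directions}

Let $\|\cdot\|$ be the norm with unit ball $\co\cG$. It agrees with $|\cdot|$ on $\R\cG$, and its dual is $\|f\|_*=\max_{g\in\cG}g\cdot f$. For $\beta\in(0,\infty]$, let $\psi_\beta(v):=\frac12\|v\|^2$ if $\|v\|\le\beta$, and $\psi_\beta(v):=\infty$ otherwise. The Legendre transform and its subdifferential are
\begin{equation}\label{psistar}
\psi_\beta^*(f)=\sup_{v\in\R\cG,\ |v|<\beta}\Bigl(f\cdot v-\frac{|v|^2}2\Bigr),\qquad
\partial\psi^*_\beta(f)=\min\{\|f\|_*,\beta\}\,\co\argmax_{g\in\cG}g\cdot f .
\end{equation}
In particular $\partial\psi_\infty^*=\co P_\cG$.

\subsection{Solutions and EDI}

Consider a curve $Z:[0,\infty)\to\overline\Omega^n$ and removal times $T_i\in[0,\infty]$. The dislocations arriving at and leaving $x$ at time $t$ are
\[
I^-(t,x):=\{i\mid T_i\ge t,\ z_i(t)=x\},\qquad I^+(t,x):=\{i\mid T_i>t,\ z_i(t)=x\}.
\]
The nonempty sets $I^+(t,x)$ form a partition $\cP(t)$ of $A(t):=\{i\mid T_i>t\}$. For a partition $\cP$ of $A$ and $I\in\cP$, let
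\[
W_\cP:=\cE_A-\sum_{J\in\cP}\cL_J,\qquad F_I:=-\sum_{i\in I}\nabla_{z_i}W_\cP.
\]
The function $W_\cP$ is $C^1$ on the part of $\Omega^A$ where different blocks of $\cP$ are separated. The vector $F_I$ is the total force on $I$.

\begin{definition}[Solution]\label{sol}
The pair $(Z,(T_i))$ is a \emph{solution with speed limit $\beta$} if $Z$ is locally absolutely continuous, $z_i$ is constant after time $T_i$, and the following hold.
\begin{itemize}
\item[(S1)] $I^+(t,x)=\emptyset$ for all $t\ge0$ and $x\in\partial\Omega$.
\item[(S2)] For all $t\ge0$ and $x\in\Omega$, the sets $I^\pm(t,x)$ have the same charge $Q$, and $|I^+(t,x)|\le Q^2$. If $t>0$, then also $Q^2\le|I^-(t,x)|$.
\item[(S3)] For a.e.\ $t$, and all $I\in\cP(t)$ and $i\in I$, we have $\dot z_i\in\partial\psi_\beta^*(F_I/|I|)$.
\end{itemize}
The solution is \emph{classical} if $\beta=\infty$ and $|I^+(t,x)|=|Q|$ always holds in (S2).
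\end{definition}

For $t\notin\{0,T_1,\dots,T_n\}$ we have $I^-=I^+$, so (S2) says that every $I\in\cP(t)$ is balanced. For a classical solution the active dislocations are then distinct and solve \eqref{CG}, and at a collision as many pairs as possible annihilate.

Given a function $e$, the energy-dissipation inequality (EDI) on $[t_1,t_2]$ reads
\begin{equation}\label{EDI}
e(t_2)+\int_{t_1}^{t_2}\sum_{i\in A(t)}\psi_\beta(\dot z_i)+\sum_{I\in\cP(t)}|I|\,\psi_\beta^*\Bigl(\frac{F_I}{|I|}\Bigr)\,dt\le e(t_1).
\end{equation}

\subsection{Basic estimates on the energy}

\begin{lemma}[Green function]\label{green}
For $x,y\in\Omega$ (with $x\neq y$ in the bounds on $G$),
\begin{gather*}
0\le G(x,y)\le C\Bigl(\frac{d_\Omega(x)}{|x-y|}\Bigr)^{1/4},\qquad
0\le H(x,y)-\log\max\{|x-y|,d_\Omega(x)\}\le C,\\
|\nabla_xH(x,y)|\le \frac C{d_\Omega(x)},\qquad
|\nabla_xG(x,y)|\le C\frac{G(x,y)}{d_\Omega(x)}\quad\text{if }|x-y|\ge d_\Omega(x).
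\end{gather*}
\end{lemma}

\begin{proof}
Let $\mu_x$ be the harmonic measure of $\Omega$ at $x$. Beurling's estimate \cite[Section~III.9]{GM05} states that $\mu_x(\{|\zeta-x|>s\})\le C(d_\Omega(x)/s)^{1/2}$. Hence, for $M>0$ with $M\ge|x-y|$,
\[
H(x,y)=\int\log|\zeta-y|\,d\mu_x(\zeta)\le\log M+\int\log\Bigl(1+\frac{|\zeta-x|}M\Bigr)d\mu_x(\zeta)\le\log M+C\Bigl(\frac{d_\Omega(x)}M\Bigr)^{1/4}.
\]
This gives both upper bounds in the first line. The lower bounds follow from $G\ge0$ and $H(x,y)=H(y,x)\ge\log d_\Omega(x)$. It follows that $H(\cdot,y)$ has bounded oscillation on $B(x,d_\Omega(x)/2)$. The second line then follows from interior estimates for harmonic functions and Harnack's inequality.
\end{proof}

\begin{lemma}[Energy at scale $R$]\label{scale}
Let $Z\in\Omega^A$ have distinct points, and let $R>0$. If $I\subset A$ and $\dist(Z_I,Z_{A\setminus I})>R$, then
\begin{equation}\label{cancel}
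\Bigl|\sum_{i\ne j\in I}b_ib_j\log^+\frac R{|z_i-z_j|}\Bigr|\le C+C\log^+\frac R{\rho(Z)}.
\end{equation}
The same bound holds for $|\cE_A(Z)-\cE^R(Z)|$, where $\cE^R$ is the $(C/R)$-Lipschitz function
\[
\cE^R(Z):=-\sum_{i\ne j\in A}b_ib_j\log\max\{|z_i-z_j|,R\}+\sum_{i,j\in A}b_ib_j\log\max\{|z_i-z_j|,d_\Omega(z_i),R\}.
\]
\end{lemma}

\begin{proof}
The sum in \eqref{cancel} equals $\int_0^RN(r)\,dr/r$, where $N(r)$ is the sum of $b_ib_j$ over the pairs $i\ne j$ in $I$ with $|z_i-z_j|\le r$. Outside a set of $r$ of $dr/r$-measure at most $n^2\log K$, no mutual distance in $Z$ lies in $(r,Kr]$. For such $r\le R$, the relation $|z_i-z_j|\le r$ is an equivalence relation on $A$. Its classes $J$ are isolated and have diameter at most $r$, and $N(r)=\sum_{J\subset I}\kappa_J$. Thus $N(r)=0$ if in addition $r<\rho(Z)$. Since $|N|\le n^2$, this proves \eqref{cancel}.

The last claim follows from \eqref{cancel} with $I=A$, from Lemma~\ref{green}, and from $d_\Omega(z_i)\ge\rho(Z)$.
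\end{proof}

For $r>0$ and $\eta\in(0,1]$, we say that $X$ admits an \emph{$(r,\eta)$-descent} if there are $J\subset A$ and $g\in\cG$ such that
\[
X+\one_Jhg\in\Omega^A\quad\text{and}\quad\cE_A(X+\one_Jhg)\le\cE_A(X)-\eta h/r\qquad\text{for all }0\le h\le\eta r.
\]

\begin{lemma}[Blow-up]\label{blow}
Let $X^m\in\Omega^A$ have distinct points, and let $r_m\to0$ with $0<r_m\le\min_id_\Omega(x^m_i)$. Suppose that for each $\eta$ only finitely many $X^m$ admit an $(r_m,\eta)$-descent. Fix $i_0\in A$, and suppose that each sequence $(x_i^m-x_{i_0}^m)/r_m$ converges or tends to infinity. Divide the labels with a finite limit into \emph{groups} $J$ with distinct limits $y_J$.
\begin{itemize}
\item[(i)] If $d_\Omega(x_{i_0}^m)/r_m\to\infty$, then $(y_J)$ is a critical point of
\[
w(y):=-\sum_{J\ne J'}Q_JQ_{J'}\log|y_J-y_{J'}|.
\]
\item[(ii)] If $d_\Omega(x_{i_0}^m)/r_m$ is bounded, then $Q_J=0$ for all groups $J$.
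\end{itemize}
\end{lemma}

\begin{proof}
Suppose that for some $I\subset A$ the gradients of $v\mapsto\cE_A(X^m+\one_Ir_mv)$ converge uniformly near $v=0$. Then their limit vanishes at $v=0$. Otherwise it would have a negative scalar product with some $g\in\cG$, and this would give descents with a fixed $\eta$.

(i) Take $I=J$. The logarithmic terms within $J$ do not depend on $v$. By Lemma~\ref{green}, the terms $H$ and $V_A$ and the labels escaping to infinity contribute nothing to the limit gradient. So this gradient is $\nabla_{y_J}w$.

(ii) Along a subsequence, the domains $(\Omega-x_{i_0}^m)/r_m$ converge to a rotated epigraph $U$ of a Lipschitz function, and $y_J\in U$. The bounds of Lemma~\ref{green} are scale invariant. Hence the regular parts of the rescaled Green functions converge, along a subsequence, in $C^1_{\rm loc}(U\times U)$ to some $H_U$. Moreover $G_U(x,y):=H_U(x,y)-\log|x-y|$ tends to $0$, locally uniformly in $y$, as $x$ tends to $\partial U$ or to infinity. Thus $G_U$ is the Green function of $U$.

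Let $I$ be the union of all groups. The other dislocations act on $I$ through $G$, and by Lemma~\ref{green} they exert forces $o(1/r_m)$. Therefore
\begin{equation}\label{nullform}
\sum_{J,J'}Q_JQ_{J'}k_\nu(y_J,y_{J'})=0\quad\text{for all }\nu\in\R^2,\qquad\text{where }k_\nu:=\nu\cdot(\nabla_x+\nabla_y)H_U .
\end{equation}

If $U\subset U'$, the kernel $H_{U'}-H_U$ is positive semidefinite on $U$. To see this, replace point charges by smooth radial ones, use the mean value property, and note that
\[
\iint G_U\,d\mu\,d\mu=\sup_{\phi\in C_c^\infty(U)}\Bigl(2\int\phi\,d\mu-\frac1{2\pi}\int|\nabla\phi|^2\Bigr)
\]
increases with $U$. For $\nu$ in an open cone and $t>0$ we have $U\subset U-t\nu$. Since $H_{U-t\nu}(x,y)=H_U(x+t\nu,y+t\nu)$, differentiation at $t=0$ shows that $k_\nu$ is positive semidefinite. By \eqref{nullform} and the Cauchy--Schwarz inequality, $\sum_JQ_Jk_\nu(x,y_J)=0$ for all $x\in U$. By linearity this holds for all $\nu\in\R^2$. For $u:=\sum_JQ_JG_U(\cdot,y_J)$ it means that
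\[
\nabla u(x)=-\sum_JQ_J\nabla_yG_U(x,y_J).
\]
By interior estimates in $y$, the right-hand side tends to $0$ as $x\to\partial U$.

Hence $\partial_1u-\mathrm i\,\partial_2u$, extended by zero outside $U$, is continuous on $\mathbb C\setminus\{y_J\}_J$ and holomorphic where it does not vanish. By Rad\'o's theorem \cite[Chapter~12]{Rud87}, such a function is holomorphic. It vanishes on an open set, so it is zero. This forces $Q_J=0$ for all $J$.
\end{proof}

\begin{lemma}[Lower bound on the slope]\label{descent}
There are $\rho_0,\eta_0\in(0,1]$ such that every $X\in\Omega^A$ with distinct points and $\rho(X)\le\rho_0$ admits a $(\rho(X),\eta_0)$-descent.
\end{lemma}

\begin{proof}
Otherwise there are $X^m$ with $r_m:=\rho(X^m)\to0$ and without an $(r_m,1/m)$-descent. Along a subsequence, either $r_m=d_\Omega(x_{i_0}^m)$ for a fixed $i_0$, or $r_m=\diam X_I^m$ for a fixed isolated unbalanced set $I$, in which case we pick $i_0\in I$. We apply Lemma~\ref{blow} along a further subsequence.

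For large $m$, each group $J$ is isolated and has diameter less than $\rho(X^m)$. So it is balanced, and $Q_J\neq0$. This rules out case (ii). Hence $r_m=\diam X^m_I$, and $(y_J)$ is a critical point of $w$. The set $I$ is a union of groups. For $J\subset I$ and $J'\not\subset I$ we have $|y_J|\le1$ and $|y_J-y_{J'}|\ge K$. The identity $\sum_{J\subset I}y_J\cdot\nabla_{y_J}w=0$ therefore gives
\[
\Bigl|\sum_{J\ne J'\subset I}Q_JQ_{J'}\Bigr|\le\frac{2\,|I|\,|A\setminus I|}K<1 .
\]
But this sum equals $Q_I^2-\sum_{J\subset I}Q_J^2=\kappa_I$, which is a nonzero integer.
\end{proof}

\subsection{Basic estimates on the MMS}

We drop the index $\tau$ from $Z^k_\tau$. For $k\ge1$ with $A^k\ne\emptyset$, let
\[
\ell_k:=|Z^{k+1}-Z^k|,\qquad\Delta_k:=\cE_{A^k}(Z^k)-\cE_{A^k}(Z^{k+1}),\qquad\rho_k:=\rho(Z^k_{A^k}).
\]
We have $\ell_k\le\sqrt n\,\eps$, and $\ell_k^2\le2\tau\Delta_k$ by minimality.

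\begin{lemma}[Single time step]\label{step}
Let $k\ge1$. The points of $Z^k_{A^k}$ are distinct and $\Delta_k\le C$. If $Z^k_{A^k}$ admits an $(r,\eta)$-descent, then
\begin{equation}\label{drop}
\Delta_k\ge\frac{\eta^2}{2n}\min\Bigl\{1,\frac\eps r,\frac\tau{r^2}\Bigr\}.
\end{equation}
If $\rho_k\le\rho_0$, then
\begin{equation}\label{key}
\Delta_k\ge c\min\Bigl\{\frac\eps{\rho_k},\frac\tau{\rho_k^2}\Bigr\}\qquad\text{and}\qquad\ell_k\le C\rho_k\Delta_k.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda:=\min\{\eps,\sqrt\tau\}$. Consider the convex set defined by the constraints in (M). On it, by (R) and Lemma~\ref{green}, the energy without the logarithmic terms between equal charges is $(C/\eps)$-Lipschitz.

We first show that $\rho_k\ge c\lambda$. Let $i\in A^{k-1}$, and write $z_i^k=z_i^{k-1}+hg$ with $g\in\cG$ and $h\in[0,\eps]$. There is $h'\in[h-\lambda,h]$ such that $y:=z_i^{k-1}+h'g$ has distance at least $\lambda/(2n)$ from all $z_j^k$ with $j\ne i$. Replacing $z_i^k$ by $y$ is admissible in step $k-1$. It increases the dissipation by at most $\lambda^2/(2\tau)\le\frac12$, and the Lipschitz part of the energy by at most $C$. By minimality,
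\[
\sum_{j\in A^{k-1}\setminus\{i\},\ b_j=b_i}\log\frac{|y-z_j^k|}{|z_i^k-z_j^k|}\le C.
\]
Each term is at least $-\log(1+2n)$, so each term is at most $C$. Hence $|z_i^k-z_j^k|\ge c\lambda$ for equal charges. Together with (R), this gives distinctness and $\rho_k\ge c\lambda$.

By this separation, $\ell_k^2/(2\tau)\le\Delta_k\le C+C\log(1+\ell_k/\lambda)$. Together with $\ell_k\le\sqrt n\,\eps$, this yields $\ell_k\le C\lambda$, and then $\Delta_k\le C$.

Testing (M) with a descent gives $\Delta_k\ge\eta h/r-nh^2/(2\tau)$ for $0\le h\le\min\{\eta r,\eps\}$. The choice $h=\min\{\eta r,\eps,\eta\tau/(nr)\}$ proves \eqref{drop}.

The first bound in \eqref{key} follows from \eqref{drop} and Lemma~\ref{descent}, because $\rho_k\ge c\lambda$ implies $\min\{\eps/\rho_k,\tau/\rho_k^2\}\le C$. The second follows from $\ell_k\le\sqrt n\,\eps$ if the minimum is $\eps/\rho_k$, and from $\ell_k\le\sqrt{2\tau\Delta_k}$ otherwise.
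\end{proof}

A \emph{run} of duration $s=M\tau$ consists of $M\ge1$ consecutive steps $k\ge1$ with the same nonempty active set. Put $\omega_\tau(s):=\min\{\sqrt s,\eps s/\tau\}$.

\begin{lemma}[Length of a run]\label{run}
There are constants $C_1,s_0,c>0$ such that every run of duration $s$ has the following properties.
\begin{itemize}
\item[(i)] $\sum_k\ell_k\le C_1\omega_\tau(s)$.
\item[(ii)] If $s\le s_0$, then $\rho_k\ge c\,\omega_\tau(s)$ for some step $k$ of the run.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L>0$ be any upper bound for $\sum_k\ell_k$, and let $R:=\min\{L,\rho_0\}$. As $\Omega$ is bounded, the configurations of the run lie within distance $CR$ of each other. So $\cE^R(Z^k)$ stays within $C$ of some number $e_0$, and Lemma~\ref{scale} yields
\[
\min\{1,\rho_k/R\}^{1/2}\le C\exp\bigl(-c\,|\cE_A(Z^k)-e_0|\bigr).
\]
The energy decreases in steps $\Delta_k\le C$. Comparison with $\int_\R\exp(-c|u|)\,du$ therefore gives $\sum_k\min\{1,\rho_k/R\}^{1/2}\Delta_k\le C$. Consequently, for every $\theta\in(0,1)$,
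\begin{equation}\label{sums}
\sum_{\rho_k\le\theta R}\rho_k\Delta_k\le C\sqrt\theta\,R,\qquad\sum_{\rho_k>\theta R}\Delta_k\le\frac C{\sqrt\theta}.
\end{equation}

(i) Take $L=\sum_k\ell_k$, which we may assume to be positive. By \eqref{key} and \eqref{sums}, for a small constant $\theta$ the steps with $\rho_k\le\theta R$ have total length at most $L/2$. By \eqref{sums} and the Cauchy--Schwarz inequality, the other steps have total length at most $\sum\sqrt{2\tau\Delta_k}\le C\sqrt s$. Hence $L\le C\sqrt s$. Also $L\le\sqrt n\,\eps s/\tau$.

(ii) Take $L=C_1\omega_\tau(s)$, and $s_0$ so small that $R=L$. If $\rho_k\le\theta R$ for all steps, then \eqref{key} gives
\[
\sum_k\rho_k\Delta_k\ge c\min\{\eps s/\tau,\ s/R\}\ge cR.
\]
For a small constant $\theta$ this contradicts \eqref{sums}.
\end{proof}

\section{Convergence of the MMS for all times}\label{s:main}

\begin{theorem}\label{main}
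Let $\Omega$, $\cG$, $b_i$ and $V_A$ be as in Section~\ref{ss:energy}. Consider a sequence $(\tau,\eps)\to(0,0)$ with $\eps/\tau\to\beta\in(0,\infty]$, and initial data $Z_\tau^0\to Z^0\in\overline\Omega^n$. For any solutions of the scheme {\rm(R)--(M)} there is a subsequence along which $\overline Z_\tau\to Z$ locally uniformly on $[0,\infty)$ and $T_i^\tau\to T_i$ in $[0,\infty]$. The limit is a solution with speed limit $\beta$ and $Z(0)=Z^0$, and
\begin{equation}\label{holder}
\int_s^t|\dot Z|\le C\sqrt{t-s}\qquad\text{for all }0\le s\le t,
\end{equation}
with $C$ independent of $Z^0$ and $\beta$.

Moreover, on each component of $(0,\infty)\setminus\{T_1,\dots,T_n\}$ the discrete energies converge pointwise to a finite function $e$ which satisfies the EDI \eqref{EDI}. For a.e.\ $t$, the difference $e(t)-W_{\cP(t)}(Z(t))$ lies in a finite set depending only on $n$.
\end{theorem}

\begin{proof}
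The proof has five steps. Step~1 finds the limit, and Step~2 proves (S1) and (S2). Step~3 proves the EDI. This does not yet give the law of motion, because $e$ includes the internal energy of composites. Step~4 shows that this energy takes finitely many values, and Step~5 deduces (S3). We write $\omega(s):=\min\{\sqrt s,\beta s\}$ for $s>0$.

\smallskip
\emph{Step 1: Compactness.}
The active set changes at most $n$ times. Treating the first step separately, we obtain from Lemma~\ref{run}(i) that
\begin{equation}\label{length}
\sum_{\lfloor s/\tau\rfloor\le k<\lfloor t/\tau\rfloor}|Z^{k+1}-Z^k|\le C\omega_\tau(t-s)+\sqrt n\,\eps .
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence of $\overline Z_\tau$ converges locally uniformly to a continuous curve $Z$, whose length on $[s,t]$ is at most $C\omega(t-s)$. We may assume that $T_i^\tau\to T_i$, and that the pairs deleted in (R) do not depend on $\tau$. A label with $T_i<\infty$ then satisfies $z_i(T_i)\in\partial\Omega$, or it has a partner $j$ with $b_j=-b_i$, $T_j=T_i$ and $z_j(T_i)=z_i(T_i)$. So $I^\pm(t,x)$ have the same charge for $x\in\Omega$.

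\smallskip
\emph{Step 2: Collision rules.}
Fix $t_0\ge0$ and $A:=A(t_0)$. In this step, constants may depend on $Z(t_0)$, but not on $s$ or $\tau$. Choose $s_1>0$ so small that $(t_0,t_0+2s_1]$ contains no $T_i$. We also require $\sqrt{s_1}$ to be small compared with all nonzero distances among the points $z_i(t_0)$ and from these points to $\partial\Omega$. For $0<s\le s_1$ and small $\tau$, Lemma~\ref{run}(ii) provides a step $k(s)$ such that
\begin{equation}\label{good}
k(s)\tau\in[t_0+s,t_0+2s],\qquad\rho_{k(s)}\ge c\,\omega(s),\qquad|Z^{k(s)}-Z(t_0)|\le C\omega(s).
\end{equation}
Let $s<s_1/2$ and $k(s)\le k<k(s_1)$. For any $I\subset A$, the configuration $Y^k$ obtained from $Z^{k+1}$ by moving the dislocations in $I$ back to $Z_I^k$ is admissible in (M). Hence
\begin{equation}\label{local}
\cE_A(Z^{k+1})\le\cE_A(Y^k).
\end{equation}

First let $I=I^+(t_0,x)$ with $x\in\Omega$. By Lemma~\ref{green}, near $Z(t_0)$ the function $\cE_A-\cL_I$ is Lipschitz in $Z_I$, uniformly in the other variables. So \eqref{local} gives $\cL_I(Z^{k+1})\le\cL_I(Z^k)+C\ell_k$, and \eqref{length} gives
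\[
\cL_I(Z^{k(s_1)})\le\cL_I(Z^{k(s)})+C.
\]
Apply \eqref{cancel} with $R=C\omega(s)\ge\diam Z^{k(s)}_I$. By \eqref{good} we find $\cL_I(Z^{k(s)})=-\kappa_I\log\omega(s)+O(1)$, and likewise for $s_1$. Thus
\[
-\kappa_I\log\omega(s_1)\le-\kappa_I\log\omega(s)+C\qquad\text{for all }s<s_1/2 .
\]
Letting $s\to0$ gives $\kappa_I\ge0$, that is, $|I^+(t_0,x)|\le Q^2$.

If $t_0>0$, we repeat this argument with $A=\{i\mid T_i\ge t_0\}$, $I=I^-(t_0,x)$ and the intervals $[t_0-2s,t_0-s]$. Now $k(s)$ comes after $k(s_1)$, so we obtain $\kappa_I\le0$. This proves (S2).

Return to $A=A(t_0)$, and let $I:=\{i\in A\mid z_i(t_0)\in\partial\Omega\}$. Near $Z(t_0)$, the function $\widetilde\cE:=\cE_A-\cL_{A\setminus I}$ is Lipschitz in $Z_{A\setminus I}$, uniformly in $Z_I$. By \eqref{local},
\[
\widetilde\cE(Z^{k+1})\le\widetilde\cE(Y^k)\le\widetilde\cE(Z^k)+C\ell_k,
\]
so that $\widetilde\cE(Z^{k(s_1)})\le\widetilde\cE(Z^{k(s)})+C$. By \eqref{good}, at step $k(s)$ each $d_\Omega(z_i)$ with $i\in I$ is comparable to $\omega(s)$. Lemma~\ref{green} and \eqref{cancel} then give
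\[
\widetilde\cE(Z^{k(s)})=|I|\log\omega(s)+\sum_{i\ne j\in I}b_ib_j\log^+\frac{\omega(s)}{|z_i^{k(s)}-z_j^{k(s)}|}+O(1)=|I|\log\omega(s)+O(1).
\]
Letting $s\to0$ shows that $I=\emptyset$. This proves (S1).

\smallskip
\emph{Step 3: The EDI.}
Fix a component $\mathcal J$ of $(0,\infty)\setminus\{T_1,\dots,T_n\}$ on which $A:=A(t)$ is nonempty, and let $[t_1,t_2]\subset\mathcal J$. Lemma~\ref{run}(ii) provides a step in $\mathcal J$ before $t_1$, and one after $t_2$, at which $\rho_k$ is bounded from below independently of $\tau$. By Lemma~\ref{scale} the energy is bounded at these steps, and by monotonicity it is bounded in between. By Helly's theorem, along a subsequence $\cE_A(\overline Z_\tau(t))$ converges for all $t\in\mathcal J$ to a finite nonincreasing function $e(t)$.

We split the energy drop as
\[
\Delta_k=\frac{\ell_k^2}{2\tau}+M_k,\qquad M_k:=\cE_A(Z^k)-\Phi_k(Z^{k+1})\ge0.
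\]
The discrete velocities $v_i^k:=(z_i^{k+1}-z_i^k)/\tau$ satisfy $\|v_i^k\|=|v_i^k|\le\eps/\tau$, and they are bounded in $L^2(t_1,t_2)$. Hence $Z\in H^1(t_1,t_2)$. By weak lower semicontinuity, the lower limit of the sum of $\ell_k^2/(2\tau)$ over the steps between $t_1$ and $t_2$ is at least $\int_{t_1}^{t_2}\sum_i\psi_\beta(\dot z_i)\,dt$. Since $Z$ is continuous and has locally finite length, it is locally absolutely continuous on $[0,\infty)$, and \eqref{holder} holds.

Now fix $t\in\mathcal J$ and $k=\lfloor t/\tau\rfloor$. For each $I\in\cP(t)$ choose $v_I\in\R\cG$ with $|v_I|<\beta$. For small $\tau$, the configuration $Z^k+\tau\sum_I\one_Iv_I$ is admissible in (M). It has the same values of $\cL_I$ as $Z^k$, and $W_{\cP(t)}$ is $C^1$ near $Z(t)$ by (S1). Therefore
\[
\liminf_{\tau\to0}\frac{M_k}\tau\ge\sum_{I\in\cP(t)}\Bigl(F_I\cdot v_I-\frac{|I|\,|v_I|^2}2\Bigr).
\]
By \eqref{psistar}, the supremum of the right-hand side is $\sum_I|I|\psi^*_\beta(F_I/|I|)$. Summing $\Delta_k$ and applying Fatou's lemma proves \eqref{EDI}.

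\smallskip
\emph{Step 4: Quantisation of the internal energy.}
For each function $w$ as in Lemma~\ref{blow}, $\exp w$ is a real rational function. A smooth semi-algebraic function has finitely many critical values \cite[Theorem~9.6.2]{BCR98}. So the set $\Sigma$ of all sums of at most $n$ critical values of such functions $w$, including the empty sum, is finite. We claim that
\begin{equation}\label{quant}
e(t)-W_{\cP(t)}(Z(t))\in\Sigma\qquad\text{for a.e.\ }t\in\mathcal J.
\end{equation}

By Fatou's lemma, for a.e.\ $t$ there is a subsequence along which $\Delta_{\lfloor t/\tau\rfloor}/\tau$ is bounded. Fix such a $t$, and let $X^m$ be the corresponding configurations $\overline Z_\tau(t)$. For any $r_m\to0$ and any $\eta$, only finitely many $X^m$ admit an $(r_m,\eta)$-descent. Indeed, otherwise \eqref{drop} and $\beta>0$ would make $\Delta_{\lfloor t/\tau\rfloor}/\tau$ unbounded. So Lemma~\ref{blow}(i) applies at every scale $r_m\to0$.

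Call $I\subset A$ a \emph{bubble} if $\diam X_I^m\to0$ and $\diam X_I^m=o(\dist(X^m_I,X^m_{A\setminus I}))$. We show by induction on $|I|$ that, along a subsequence, $\cL_I(X^m)$ converges to a sum of at most $|I|-1$ critical values. This is clear for singletons. Otherwise, blow up at the scale $r_m=\diam X_I^m$ around a point of $X^m_I$. The set $I$ splits into at least two groups $J$, each of which is a bubble, and $y=(y_J)$ is a critical point of $w$. We have
\[
\cL_I(X^m)=\sum_J\cL_J(X^m)+w(y)-\log r_m\sum_{J\ne J'}Q_JQ_{J'}+o(1).
\]
The coefficient of $\log r_m$ equals $y\cdot\nabla w(y)=0$, which completes the induction.

The blocks of $\cP(t)$ are bubbles, and $\cE_A=W_{\cP(t)}+\sum_{I\in\cP(t)}\cL_I$. This proves \eqref{quant}.

\smallskip
\emph{Step 5: The law of motion.}
By \eqref{quant}, $\mathcal J$ is covered up to a null set by the finitely many sets
\[
\{t\mid\cP(t)=\cP,\ e(t)=W_\cP(Z(t))+\sigma\},\qquad\cP\text{ a partition of }A,\quad\sigma\in\Sigma.
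\]
Almost every $t$ is a non-isolated point of one of these sets at which $e$ and $Z$ are differentiable. Differentiating along that set shows that all $i\in I\in\cP(t)$ have the same velocity $v_I$, and that $-e'(t)=\sum_IF_I\cdot v_I$. The differentiated form of \eqref{EDI} now gives, for a.e.\ $t$,
\[
\sum_{I\in\cP(t)}|I|\Bigl[\psi_\beta(v_I)+\psi_\beta^*\Bigl(\frac{F_I}{|I|}\Bigr)-v_I\cdot\frac{F_I}{|I|}\Bigr]\le0.
\]
Each bracket is nonnegative by the Fenchel--Young inequality, so each vanishes. This is (S3).
\end{proof}

\section{Consequences and sharpness of Theorem~\ref{main}}\label{s:sharp}

\subsection{Classical solutions}

\begin{corollary}\label{classical}
Let $\beta=\infty$.
\begin{itemize}
\item[(i)] If $Z^0$ has distinct points, every limit in Theorem~\ref{main} is classical up to the first interior collision with $|Q|\ge2$. Such a collision involves at least four dislocations. For any $Z^0$, the limit is classical for all times if all charges are equal or if there are at most two of each sign.
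\item[(ii)] For every $n$ and every $Z^0\in\overline\Omega^n$ there is a classical solution on $[0,\infty)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By (S2), $|Q|\le|I^+|\le Q^2$, so $|I^+|=|Q|$ if $|Q|\le1$. If $|Q|\ge2$ and $t>0$, then $|I^-|\ge4$. Finally, $|I^+|>|Q|$ requires both signs to be present and $|Q|\ge2$, hence at least three dislocations of one sign.

(ii) Remove the dislocations on $\partial\Omega$ and as many coincident opposite pairs as possible. Apply Theorem~\ref{main} to the others, which may include coincident equal charges. Let $t_1>0$ be the first time at which two opposite charges meet or a dislocation reaches $\partial\Omega$. On $[0,t_1)$ nothing is removed, and the solution is classical. If $t_1<\infty$, start again from $Z(t_1)$. Each restart removes at least one dislocation, so there are at most $n$ restarts.
\end{proof}

\subsection{Composite dislocations do occur}

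\begin{theorem}\label{counter}
Let $\Omega$, $\cG$ and $V_A$ be as in Example~\ref{ex}, and let $n=10$. There are charges $b_i$, a datum $Z^0\in\Omega^{10}$ with distinct points and a time $t_*>0$ with the following properties.
\begin{itemize}
\item[(i)] There is a sequence $(\tau,\eps)\to(0,0)$ with $\eps/\tau\to\infty$ for which every limit of the scheme with $Z_\tau^0=Z^0$ has, at all times $t\ge t_*$, exactly four active dislocations. They have net charge $2$ and sit at the origin.
\item[(ii)] There are data converging to $Z^0$ whose solutions with $\beta=\infty$ are classical, are unique up to relabelling, and converge to the limit in {\rm(i)}.
\end{itemize}
\end{theorem}

By (ii) and a diagonal argument, any scheme which converges to the classical solution for each of these data has a composite limit for suitable $Z^0_\tau\to Z^0$. This includes (R)--(M) with any choice $\tau\ll\eps\ll1$.

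\begin{proof}
\emph{Step 1: Symmetric solutions.}
In complex notation, $H(x,y)=\log|1-x\bar y|$. Put a negative dislocation at $0$. For $a=1,2,3$, put a ring of three dislocations of sign $\varsigma_a$ at the cube roots of $w_a$, where
\[
(w_1,w_2,w_3)=(-r_1^3,r_2^3,r_3^3),\qquad(\varsigma_1,\varsigma_2,\varsigma_3)=(1,-1,1),\qquad0<r_1<r_2<r_3<1.
\]
Up to a constant, the energy is
\[
\cE=6\log\frac{(w_2-w_1)(w_3-w_2)}{w_3-w_1}-4\log w_2+3\sum_{a,a'}\varsigma_a\varsigma_{a'}\log(1-w_aw_{a'}).
\]
By symmetry, the central dislocation feels no force. The force on a dislocation in ring $a$ is radial, hence along a glide direction, and its inward component is $u_a=w_a\partial_{w_a}\cE/r_a$. So the solutions of
\begin{equation}\label{rings}
\dot r_a=-\max\{-\beta,\min\{u_a,\beta\}\}
\end{equation}
satisfy (S3).

No other solution branches off from them. Indeed, let $f\in\R\cG$, $f'\in\R^2$, $v\in\partial\psi_\beta^*(f)$ and $v'\in\partial\psi_\beta^*(f')$. If $|f'-f|\le c|f|$, then $f'$ selects the same glide direction as $f$. Otherwise we use $|v-v'|\le|f|+|f'|$. In both cases $|v-v'|\le C|f-f'|$, so Gronwall's lemma gives uniqueness up to the next collision. The same applies to Example~\ref{ex}.

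\smallskip
\emph{Step 2: Two regions.}
With $p:=(r_1/r_2)^3$ and $q:=(r_3/r_2)^3$,
\begin{align*}
r_1u_1&=6p\Bigl(\frac{q-1}{(1+p)(q+p)}+O(r_3^6)\Bigr),\\
r_2u_2&=\frac6{1+p}-\frac6{q-1}-4+O(r_3^6),\\
r_3u_3&=\frac{6q(1+p)}{(q-1)(q+p)}+O(r_3^6).
\end{align*}
The error term in the second line has gradient $O(r_3^5)$. Let
\[
S:=\{5\le q\le8,\ p\le1/64\},\qquad S':=\{q\ge8,\ p\le1/27\}.
\]
For small $r_3$, substitution gives
\begin{align*}
&\text{on }S:&&0<r_2u_1<0.38,\quad0.4<r_2u_2<1.15,\quad u_3>0,\\
&\text{on }S\cap\{p=1/64\}:&&r_2^2u_1/r_1>1.17,\\
&\text{on }S\cap\{q=5\}:&&r_2u_2<0.505<r_2^2u_3/r_3,\\
&\text{on }S':&&u_1>0,\quad r_3u_3<0.9<r_2u_2,\\
&\text{on }S'\cap\{p=1/27\}:&&r_2^2u_1/r_1>r_2u_2+0.1.
\end{align*}
If $r_a<r_{a'}$, $u_a>0$ and $u_a/r_a>u_{a'}/r_{a'}$, then $r_a/r_{a'}$ decreases under \eqref{rings}, for every $\beta$. Hence $S'$ is forward invariant, and $S$ can be left only through $q=5$, or through $q=8$ into $S'$.

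Let $\beta\ge1$. In $S\cup S'$ we have
\begin{equation}\label{speeds}
|\dot r_1|\le Cr_1^2/r_2^3,\qquad\dot r_2\le-\min\{0.4/r_2,1\},\qquad\dot r_3\le Cr_3^5 .
\end{equation}
We start with $p=1/64$, with $q\in[5,8]$, and with a fixed small value of $r_2$. By \eqref{speeds}, $r_3$ stays small, and a solution which does not leave $S$ through $q=5$ exists until $r_1$ and $r_2$ vanish simultaneously, in finite time.

We say that the solution \emph{escapes} if $r_3>0$ at that time. Then seven dislocations with net charge $-1$ collide at the origin. By (S2), exactly one survives. From then on we are in the situation of Example~\ref{ex}, and $r_3$ solves \eqref{slow} with the speed truncated at $\beta$. An escaping solution is therefore unique up to the label of the survivor, and it is classical if $\beta=\infty$.

\smallskip
\emph{Step 3: A total collapse.}
Let $\beta=\infty$. Consider the values $q(0)\in[5,8]$ for which the solution leaves $S$ through $q=5$, and those for which it leaves through $q=8$. These two sets are disjoint, and they contain $5$ and $8$, respectively. They are relatively open, since the exits are transversal. So the infimum $q_*$ of the second set belongs to neither.

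Let $Z^0$ be the datum with $q(0)=q_*$. Its solution $r^*$ stays in $S$ with $5<q<8$, and all three radii vanish at some time $t_*$. For $q(0)$ in the second set the solution escapes, because $r_3^2-r_2^2$ increases in $S'$.

\smallskip
\emph{Step 4: A finite speed limit destroys the collapse.}
We show that the solution of \eqref{rings} with datum $Z^0$ escapes for every $\beta\in[1,\infty)$. For $a\ne a'$,
\[
-\varsigma_a\varsigma_{a'}\partial_{w_a}\partial_{w_{a'}}\cE=\frac6{(w_a-w_{a'})^2}+\frac6{(1-w_aw_{a'})^2}>0.
\]
So the system $\dot r_a=-u_a$ is cooperative in the variables $(-r_1,-r_2,r_3)$. As long as the solution is in $S$ and $u_2\le\beta$, we have $0<u_1<u_2\le\beta$. The truncation then affects only the third equation, which becomes $\dot r_3\ge-u_3$. Kamke's comparison principle for cooperative systems \cite[Chapter~3]{Smi95} gives $r_2\le r_2^*$ and $r_3\ge r_3^*$. Hence $q>5$ during this phase.

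When $u_2\ge\beta$ we have $\dot r_2=-\beta\le\dot r_3$, so $q$ increases. This condition persists while the solution is in $S$. Indeed, at $u_2=\beta$ we have $\dot q\ge0$ and $\dot p\le3p\beta/r_2$, and therefore
\[
r_2\dot u_2=\frac d{dt}(r_2u_2)+\beta u_2\ge\bigl(r_2u_2-18p-Cr_3^6\bigr)\frac\beta{r_2}>0,
\]
because $18/64<0.4$.

Thus the solution never leaves $S$ through $q=5$. Once $r_2<0.4/\beta$ we have $\dot r_2=-\beta$, so $r_3-r_2$ is nondecreasing. Hence the solution escapes.

\smallskip
\emph{Step 5: Conclusion.}
Consider either the escaping solutions of Step~4 as $\beta\to\infty$, or those of Step~3 as $q(0)\to q_*$. In both cases they converge to $r^*$ on compact subsets of $[0,t_*)$. Since $r^*(t)\to0$ as $t\to t_*$, the bounds \eqref{speeds} and \eqref{slow} show that their collision times tend to $t_*$, and that $r_3\to0$ locally uniformly on $[t_*,\infty)$. In the limit, four dislocations with net charge $2$ remain at the origin for all $t\ge t_*$. This proves (ii).

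For fixed $\beta\in[1,\infty)$, Theorem~\ref{main} and uniqueness show that all discrete solutions with $\eps=\beta\tau$ and datum $Z^0$ converge to the escaping solution as $\tau\to0$, up to relabelling. Now take $\beta_m\to\infty$. Choose $\tau_m\le1/(m\beta_m)$ so small that on $[0,m]$ the positions and removal times are within $1/m$ of those of the escaping solution. The sequence $(\tau_m,\beta_m\tau_m)$ satisfies (i).
\end{proof}

\end{document}
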